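\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Exact Bounds on Traceability Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-traceability scheme assigns $w$ out of $v$ keys to each user so that a decoder built by at most $t$ users is always closest to one of them. Write $w=t^2(\tau-1)+1+d$ with $0\le d<t^2$. Gu and Miao obtained such schemes by adding $d$ common points to the blocks of a design, and proved them optimal for certain $d$ when $v$ is large in terms of $w$. We prove that for every $w>t^2$ a scheme has at most $\binom{v-d}{\tau}/\binom{w-d}{\tau}$ users as soon as $v-w$ exceeds a constant depending only on $t$, and that only their construction attains this bound. For $\tau=2$ we find the exact range of $v$ in which the bound holds. For fixed $w$ and large $v$ we sharpen it to the Johnson bound, and show that every scheme near the Johnson bound is a packing with $d$ common points. This determines the optimal schemes for all large $v$ when $\tau=2$.
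\end{abstract}

\section{Introduction}
Traitor tracing goes back to Chor, Fiat and Naor \cite{CFN}. A broadcaster gives each user a set of base keys, and a few users may pool their keys to build a pirate decoder. In the model of Stinson and Wei \cite{SW}, each user holds an arbitrary $w$-subset of $v$ base keys, and so does the pirate. The assignment is a $t$-traceability scheme ($t$-TS) if, whenever at most $t$ users build the decoder, every user who shares the most keys with it is one of them. The basic problem is to find the largest possible number $M_t(w,v)$ of users.

Upper bounds were given by Stinson and Wei \cite{SW} and by Collins \cite{Collins}. Gu and Miao \cite{GM} improved them by showing that a $t$-TS is a $t^2$-cover-free family, that is, no block lies in the union of $t^2$ others. Put $\tau=\lceil w/t^2\rceil$ and $d=w-t^2(\tau-1)-1$. Their general bound is about $\binom v\tau/\binom{w-1}{\tau-1}$, while their construction from designs has size
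\[
\Phi=\binom{v-d}{\tau}\Big/\binom{w-d}{\tau}.
\]
Using a theorem of Erd\H{o}s, Frankl and F\"uredi \cite{EFF}, they proved $M_t(w,v)\le\Phi$ for certain $d$ and for $v$ large in terms of $w$. For $d=0$, a recent theorem of Chin \cite{Chin} on cover-free families gives this bound once $v$ exceeds about $t^2w$. The cover-free property cannot give it for every $d$. Indeed, when $t^2$ divides $w$, Frankl and F\"uredi \cite{FF} constructed $t^2$-cover-free families that asymptotically meet the general bound of \cite{GM}.

In this paper we prove that $M_t(w,v)\le \Phi$ for every $w>t^2$ and every $v\ge w+u_0(t)$, and we characterize equality (Theorem \ref{main}). There is no restriction on $d$, and $u_0(t)$ does not depend on $w$. Some condition on $v-w$ is necessary: for $\tau=2$ and $v>w$, the bound holds exactly when $v-w\ge t^4-t^2-1$ (Theorem \ref{pairs}). For fixed $w$ and large $v$ we also treat the values of $v$ for which no design exists. We show that $M_t(w,v)$ is at most the Johnson bound for packings, and that a scheme close to that bound must come from a packing (Theorem \ref{johnson}).

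We start from an inequality for the intersections of one block with $t$ others, extracted from the argument of \cite{GM}. From it we derive a lower bound on the number of own-subsets of a block, a notion used in \cite{EFF}, with constants independent of $w$. Own-subsets are then weighted by the permutation method of Lubell \cite{Lubell}. The idea of paying for shared $\tau$-sets with own $(\tau-1)$-sets appears in \cite{Chin} for $d=0$.

Section II fixes notation and proves the basic inequality. Section III studies the own-subsets of a single block. Section IV contains the upper bounds, and Section V deduces exact values. Section VI states what remains open.

\section{Preliminaries}
\begin{definition}
Let $|\X|=v$ and let $\B$ be a family of $w$-subsets of $\X$, called blocks. Then $(\X,\B)$ is a $t$-TS$(w,v)$ if, for any $s\le t$ blocks $B_1,\dots,B_s$ and any $w$-set $T\subseteq B_1\cup\dots\cup B_s$, every other block $B$ satisfies $|T\cap B|<\max_i|T\cap B_i|$.
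\end{definition}

For $w\le t^2$ it is known that $M_t(w,v)=v-w+1$ \cite{GM}. We therefore assume $t\ge2$ and $v\ge w>t^2$, and write
\[
r=t^2,\quad \tau=\lceil w/r\rceil,\quad k=\tau-1,\quad m=rk+1,\quad d=w-m,\quad u=v-w,\quad n=m+u .
\]
Thus $k\ge1$, $0\le d\le r-1$ and
\begin{equation}\label{phi}
\Phi=\binom n\tau\Big/\binom m\tau=\prod_{i=0}^{k}\Big(1+\frac u{m-i}\Big)\ \ge\ \binom v\tau\Big/\binom w\tau .
\end{equation}

A $\tau$-$(n,m,1)$ \emph{packing} is a family of $m$-subsets of an $n$-set covering each $\tau$-subset at most once. It is a \emph{design} if it covers each exactly once, and then it has $\Phi$ blocks. Let $\Pi(n,m,\tau)$ be the largest size of a packing. Put $J_\tau=1$ and $J_i=\lfloor\frac{n-i}{m-i}J_{i+1}\rfloor$ for $0\le i<\tau$. The Johnson bound \cite{Johnson} states that $\Pi(n,m,\tau)\le J_0\le\Phi$.

An \emph{extended packing} is obtained by adding a $d$-set $D\subseteq\X$ to every block of a $\tau$-$(n,m,1)$ packing on $\X\setminus D$. Extended designs are defined likewise.

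\begin{lemma}[cf.\ \cite{GM}]\label{construction}
An extended packing is a $t$-TS$(w,v)$.
\end{lemma}
\begin{proof}
A $w$-set $T$ covered by at most $t$ blocks has at least $m$ points outside $D$. One of these blocks contains at least $tk+1$ such points, while a block outside the coalition contains at most $tk$. All blocks contain $T\cap D$.
\end{proof}

A \emph{trace} on a block $B$ is a set $B\cap B'$, where $B'$ is another block. A subset of $B$ is \emph{shared} if it lies in a trace, and \emph{own} otherwise.

\begin{lemma}\label{trace}
In a $t$-TS$(w,v)$, any $s\le t$ distinct traces $A_1,\dots,A_s$ on a block $B$, with union $U$, satisfy
\begin{equation}\label{basic}
|U|+\sum_{i=1}^s|U\setminus A_i|\le w-1 .
\end{equation}
\end{lemma}
\begin{proof}
Write $A_i=B\cap B_i$, and let $Y$ be the set of points lying in at least two of $B,B_1,\dots,B_s$. Any $s$ of these blocks cover $Y$. If $Y$ contained a $w$-set, the block meeting that set most would violate the definition. So $|Y|<w$. Since $U\setminus A_i\subseteq Y\setminus B_i$, we get $|B_i\setminus Y|>|U\setminus A_i|$.

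If \eqref{basic} fails, we can extend $U$ to a $w$-set $T$ by adding at most $|U\setminus A_i|$ points of $B_i\setminus Y$ for each $i$. Then $|T\cap B_i|\le|U|=|T\cap B|$ for all $i$, a contradiction.
\end{proof}

The cover-free property of \cite{GM} follows from \eqref{basic} alone.

\begin{lemma}\label{cff}
No block is covered by $r$ or fewer traces.
\end{lemma}
\begin{proof}
Suppose $\ell\le r$ distinct traces cover $B$. By \eqref{basic}, $\ell>t$. Choose $t$ of them at random. A point lying in $a$ of the $\ell$ traces contributes, in expectation,
\[
(t+1)\Big(1-\binom{\ell-a}t\Big/\binom\ell t\Big)-\frac{ta}\ell
\]
to the left side of \eqref{basic}. This is concave in $a$, equals $r/\ell\ge1$ at $a=1$, and equals $1$ at $a=\ell$. So the expected left side is at least $w$, a contradiction.
\end{proof}

\emph{Normalization.} Our upper bounds use only \eqref{basic}. Adding a new point to all blocks increases both sides of \eqref{basic} by one. Doing this $r-1-d$ times leaves $\tau,m,u,n,\Phi$ and $J_0$ unchanged. Hence \textbf{in all lemmas and proofs of Sections III and IV we assume $w=r\tau$ and $d=r-1$.}

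Structural conclusions carry back to the original system. A packing whose blocks have a common point has at most $m\Phi/n$ blocks. So if the enlarged system is an extended packing with more than $m\Phi/n$ blocks, then the added points lie in $D$, and the original system is an extended packing too.

\section{Own-subsets in a $t$-TS}
In this section $B$ is a fixed block and all traces are on $B$.

\subsection{Lists of traces}
The \emph{excess} of a list of $j$ traces with union $U$ is $|U|-jk$. Repetitions are allowed. A list is \emph{reduced} if each member has at least $\tau$ points that lie in no other member.

\begin{lemma}\label{lists}
(a) Every list has a reduced sublist of at least the same excess. A reduced list has at most $t-1$ members.

(b) Let a reduced list have $j\ge1$ members, union $U$ and excess $\Delta$. Let $P_1,\dots,P_{t-j}$ be disjoint $k$-subsets of $B\setminus U$, and suppose each $P_i\cup E_i$ is a trace, where $E_i\subseteq U$. Then
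\[
\sum_{i=1}^{t-j}(\Delta-|E_i|)\le r-1-\Delta-j(j-1).
\]
\end{lemma}
\begin{proof}
(a) Deleting a member with at most $k$ private points does not decrease the excess. If $t$ traces each had $\tau$ private points, the left side of \eqref{basic} would be at least $t\tau+t(t-1)\tau=w$.

(b) The $t$ traces are distinct, and their union has $tk+\Delta$ points. A member of the list misses at least $(t-j)k+(j-1)\tau=(t-1)k+j-1$ of these points. The trace $P_i\cup E_i$ misses $(t-1)k+\Delta-|E_i|$. Substitute in \eqref{basic}, with $w-1=rk+r-1$.
\end{proof}

\subsection{Rigid blocks}
Call $B$ \emph{rigid with core $D$} if $D\subseteq B$, $|D|=d$, and the own $\tau$-subsets of $B$ are exactly those disjoint from $D$. The core is unique, and every $k$-subset of a rigid block is shared. Rigid blocks with a common core form an extended packing.

\begin{lemma}\label{rigid}
Let $D$ be a $d$-subset of $B$.

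(a) If $S\cup D$ is shared for every $k$-set $S\subseteq B\setminus D$, then $B$ is rigid with core $D$.

(b) If $B$ is rigid with core $D$, every block $B'$ containing $k$ points of $B\setminus D$ contains $D$.

(c) If the block $B'$ in (b) is rigid, its core is $D$.
\end{lemma}
\begin{proof}
(a) Every $\tau$-set meeting $D$ is shared. A $\tau$-subset of $B\setminus D$ is own by Lemma \ref{cff}, because the rest of $B\setminus D$ splits into $r-1$ sets of size $k$.

(b) Let $B'\ne B$. Every trace has at most $k$ points outside $D$, so $S_0=(B\cap B')\setminus D$ has size $k$. Extend $S_0$ to disjoint $k$-sets $S_0,\dots,S_{r-1}\subseteq B\setminus D$. Write $D=\{x_1,\dots,x_{r-1}\}$ and choose traces $A_i\supseteq S_i\cup\{x_i\}$ for $i\ge1$. Then $A_i\setminus D=S_i$.

A minimal sublist of the $A_i$ covering $D$ is reduced, so some $t-1$ of the $A_i$ cover $D$. For these and $B\cap B'$, the left side of \eqref{basic} is at least $rk+d+|D\setminus B'|$. Hence $D\subseteq B'$.

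(c) Let $B'\neq B$ have core $D'$, and put $A=B\cap B'$. By (b), $|A|=k+d$. As $A$ has at most $k$ points outside $D'$, it contains $D'$, and $|A\setminus D'|=k$. Suppose $x\in D'\setminus D$, and pick $y\in B\setminus A$. The $k$-set $(A\setminus(D\cup\{x\}))\cup\{y\}$ is shared, so by (b) some block $B''$ meets $B$ exactly in $(A\setminus\{x\})\cup\{y\}$. Then $B''$ contains $A\setminus D'$ but not $x$. This contradicts (b) for $B'$.
\end{proof}

\subsection{The number of own-subsets}
The next lemma is the main step. Its constant does not depend on $w$.

\begin{lemma}\label{key}
There is a constant $K=K(t)\ge1$ with the following property. Let $\omega$ be the proportion of $k$-subsets of $B$ that are own. Then at least one of the following holds.

(a) $B$ has at least $(1+1/K)\binom m\tau$ own $\tau$-subsets.

(b) For some $d$-set $D\subseteq B$, the proportion of $\tau$-subsets of $B\setminus D$ that are shared is at most $K\omega$.
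\end{lemma}
\begin{proof}
A \emph{random tuple} means a uniformly chosen tuple of pairwise disjoint subsets of prescribed sizes. In set operations a tuple stands for the union of its members.

For $a\ge1$, call a tuple $(S_1,\dots,S_j)$ of $k$-sets \emph{$a$-rich} if there are traces $A_i\supseteq S_i$ forming a reduced list of excess at least $a$. Let $p_a$ be the maximum, over $1\le j\le t-1$, of the probability that a random $j$-tuple of $k$-subsets of $B$ is $a$-rich. Put $p_0=1$.

Say that a tuple \emph{exceeds $a$} if one can choose some of its members, and a trace containing each, so that these traces have excess greater than $a$. Consider a random tuple of at most $r$ subsets of $B$, each of size $k$ or $\tau$. Replace each $\tau$-set by a random $k$-subset of it. Lemma \ref{lists}(a) and the union bound then give
\begin{equation}\label{exceed}
\Pr[\text{the tuple exceeds }a]\le 2^rp_{a+1}\qquad(a\ge0).
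\end{equation}

We first show that
\begin{equation}\label{top}
p_r\le r2^r\omega .
\end{equation}
Let $\mathbf S$ be an $r$-rich $j$-tuple, and let $Z$ consist of $r$ points of its traces outside $\mathbf S$. The set $B\setminus(\mathbf S\cup Z)$ has $(r-j)k$ points. By Lemma \ref{cff}, each of its partitions into $k$-sets has an own part, so at least a proportion $1/r$ of its $k$-subsets are own. A random $k$-subset of $B\setminus\mathbf S$ avoids $Z$ with probability $\prod_{i=1}^r\big(1-\frac k{(r-j)k+i}\big)\ge2^{-r}$. Averaging over $\mathbf S$ gives \eqref{top}.

Let $\eta>0$ be small in terms of $t$, and let $K$ be large in terms of $t$ and $\eta$. We may assume $\omega\le\eta^{r+1}$, since otherwise (b) is trivial. Let $\Delta$ be the largest $a\in\{0,\dots,r-1\}$ with $p_a\ge\eta^a$, and put $\varepsilon=(\omega+p_{\Delta+1})/p_\Delta$. By this choice and \eqref{top},
\begin{equation}\label{eps}
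\varepsilon\le2\eta\ \text{ if }\Delta\le r-2,\qquad
\varepsilon\le(1+r2^r)\eta^{-r}\omega\ \text{ if }\Delta=r-1 .
\end{equation}

\emph{Case 1: $\Delta\le r/2$.} Partition $B$ at random into $r$ sets of size $\tau$. If more than $\Delta$ parts are shared, the partition exceeds $\Delta$. By \eqref{exceed}, the proportion of shared $\tau$-sets is at most $1/2+2^r\eta$. On the other hand,
\[
\binom m\tau\Big/\binom w\tau=\prod_{i=m+1}^w\Big(1-\frac\tau i\Big)\le\Big(1-\frac1r\Big)^{r-1}\le\frac{27}{64}.
\]
So (a) holds.

\emph{Case 2: $\Delta>r/2$.} Put $g=r-1-\Delta$ and $h=\lfloor g/2\rfloor$. Then $g\le(r-3)/2$, and $g=0$ if $t=2$. It follows that
\begin{equation}\label{g}
g\le2(t-1)(t-2)\qquad\text{and}\qquad 2t+g\le r .
\end{equation}
Let $j$ attain the maximum defining $p_\Delta$, and put $\ell=t-j$. Make four successive random choices.
\begin{enumerate}
\item Choose a random $j$-tuple $\mathbf S$ of $k$-subsets of $B$, conditioned on being $\Delta$-rich. Fix a list $\F$ witnessing this, and a set $U$ of size $jk+\Delta$ with $\mathbf S\subseteq U\subseteq\bigcup\F$.
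\item Choose a random $\ell$-tuple $\mathbf P$ of $k$-subsets of $B\setminus U$. The pair $(\mathbf S,\mathbf P)$ determines a set $E\subseteq U$ of size $\Delta-h$, as described below.
\item Choose a random $(2h+1)$-tuple $\mathbf T$ of $\tau$-subsets of $B\setminus E$.
\item Choose a random $\ell$-tuple $\mathbf Q$ of $k$-subsets of $B\setminus(U\cup\mathbf P\cup\mathbf T)$.
\end{enumerate}
There is room for these choices, since \eqref{g} gives
\begin{equation}\label{room}
(t+\ell)k+\Delta+(2h+1)\tau\le(2t+g)k+r\le w .
\end{equation}

To define $E$, suppose that all members $P_i$ of $\mathbf P$ are shared and that $(\mathbf S,\mathbf P)$ does not exceed $\Delta$. Then $U=\bigcup\F$. Moreover, a trace containing $P_i$ has the form $P_i\cup E_i$ with $E_i\subseteq U$, since otherwise adding it to $\F$ would raise the excess. Choose one such trace for each $i$. Lemma \ref{lists}(b) gives
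\[
\sum_{i=1}^{\ell}(\Delta-|E_i|)\le g-j(j-1).
\]
Hence some $i$ has $\Delta-|E_i|\le h$. This is clear for $\ell\ge2$, and follows from \eqref{g} for $\ell=1$. Let $E$ be a $(\Delta-h)$-subset of this $E_i$. For all other pairs $(\mathbf S,\mathbf P)$, choose $E$ arbitrarily.

We claim that if all members of $\mathbf P$, $\mathbf Q$ and $\mathbf T$ are shared, then $(\mathbf S,\mathbf P,\mathbf Q)$ or $(\mathbf T,\mathbf Q)$ exceeds $\Delta$. Suppose the first does not. The argument above, applied to $\mathbf Q$, gives a member $Q$ and a trace $Q\cup E'$ with $E'\subseteq U$ and $|E'|\ge\Delta-h$. The two traces $P_i\cup E_i$ and $Q\cup E'$ have excess $|E_i\cup E'|\le\Delta$. Therefore $|E\cap E'|\ge\Delta-2h$.

Now take $Q\cup E'$ together with a trace containing each member of $\mathbf T$. Their union contains the disjoint sets $\mathbf T$, $Q$ and $E\cap E'$. So their excess is at least $(2h+1)+(\Delta-2h)>\Delta$, which proves the claim.

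In the Appendix we show that each of the tuples $(\mathbf S,\mathbf P,\mathbf Q)$ and $(\mathbf T,\mathbf Q)$ takes any given value with at most $r^{4r}/p_\Delta$ times its probability under the uniform distribution. By the claim and \eqref{exceed},
\[
\Pr[\text{all members of $\mathbf T$ are shared}]\le\frac{r^{4r}}{p_\Delta}\big(2\ell\omega+2^{r+1}p_{\Delta+1}\big)\le C\varepsilon,
\]
where $C=2^{r+1}r^{4r}$ does not depend on $\eta$. Fix a value of $E$ for which the same bound holds conditionally.

If $g=0$, then $|E|=d$ and $\mathbf T$ is a single random $\tau$-subset of $B\setminus E$. By \eqref{eps}, (b) holds with $D=E$.

Let $g\ge1$, so that $r\ge9$. Put $e=g+h$ and $b=|B\setminus E|=m+e$. Take a random tuple of $N=\lfloor b/\tau\rfloor\le r$ subsets of $B\setminus E$ of size $\tau$. More than $2h$ of them are shared with probability at most $2^rC\varepsilon$. Also $N\ge(b-k)/\tau\ge(1-1/r)b/\tau$. So the proportion of shared $\tau$-subsets of $B\setminus E$ is at most
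\[
\frac{r\tau}b\cdot\frac{2h}{r-1}+2^{r+1}C\eta .
\]
Since $\binom{i-1}k\ge(1-1/r)\binom ik$ for $i\ge m$, we also have
\[
\binom b\tau-\binom m\tau=\sum_{i=1}^e\binom{b-i}k\ge\frac{r\tau}b\Big(1-\Big(1-\frac1r\Big)^e\Big)\binom b\tau .
\]
Put $\kappa=1-(1-1/r)^e-2h/(r-1)$. We check that $\kappa>0$. This is clear for $h=0$. Otherwise $e\ge3h$ and $0<h<(r-1)/4$. The convex function $(1-1/r)^{3x}+2x/(r-1)$ equals $1$ at $x=0$, and at $x=(r-1)/4$ it is at most $(8/9)^6+1/2<1$. So it is less than $1$ at $x=h$, as required.

As $r\tau/b\ge1$, the set $B\setminus E$ has at least $\binom m\tau+(\kappa-2^{r+1}C\eta)\binom b\tau$ own $\tau$-subsets. For given $t$ there are finitely many values of $\kappa$, so (a) holds when $\eta$ is small enough.
\end{proof}

\section{Upper bounds for $t$-TS}
\subsection{Known upper bounds}
\begin{theorem}[\cite{GM}]\label{old}
We have $M_t(w,v)\le\big(\binom v\tau-\binom{w-1}\tau\big)/\binom{w-1}{\tau-1}$.
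\end{theorem}

For fixed $w$, the ratio of this bound to $\Phi$ tends to a limit between $t^2/4$ and $t^2$ as $v\to\infty$. The sharper bound $\Phi$ is given in \cite{GM} for $v>2d\tau\binom w\tau$ in three cases:
\[
d\le1;\qquad d<r/(2\tau^2);\qquad \tau=2\ \text{ and }\ d<\lceil2r/3\rceil.
\]
A lower bound on $v$ is needed for $d=0$ as well, as Theorem \ref{pairs} shows. In that case $u>(r-1)(m-k)$ suffices by \cite{Chin}.

\subsection{A new upper bound for general $t$-TS}
\begin{theorem}\label{main}
For every $t\ge2$ there is a constant $u_0(t)$ such that, for all $w>t^2$ and all $v\ge w+u_0(t)$,
\[
M_t(w,v)\le\binom{v-d}\tau\Big/\binom{w-d}\tau .
\]
A $t$-TS$(w,v)$ attains this bound if and only if it is an extended design.
\end{theorem}

We use two lemmas, according to whether $u/w$ is large or bounded.

Order $\X$ uniformly at random. The \emph{prefix} of a block $B$ is the longest initial segment contained in $B$. Say that $B$ \emph{wins} if its prefix is own, and let $\pi(B)$ be the probability of this event. Any two prefixes are nested, so at most one block wins. Thus
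\begin{equation}\label{lym}
\sum_{B\in\B}\pi(B)\le1 .
\end{equation}
If $Y\subseteq B$ has $N$ own $i$-subsets, then
\begin{equation}\label{win}
\pi(B)\ge N\Big/\binom{u+|Y|}i ,
\end{equation}
because $B$ wins whenever the first $i$ points of $Y\cup(\X\setminus B)$ form one of them.

\begin{lemma}\label{weight}
Let $u\ge4Kw$ and $\gamma=1/\big(2K\binom w\tau\big)$. Every block satisfies $\Phi\pi(B)\ge1$, and every block that is not rigid satisfies $\Phi\pi(B)\ge1+\gamma$.
\end{lemma}
\begin{proof}
In case (a) of Lemma \ref{key}, apply \eqref{win} with $Y=B$. Since $d\tau\le w$,
\[
\Phi\pi(B)\ge\Big(1+\frac1K\Big)\binom{v-d}\tau\Big/\binom v\tau\ge\Big(1+\frac1K\Big)\Big(1-\frac wv\Big)\ge1+\frac1{2K}.
\]

In case (b), the event behind \eqref{win} for $Y=B\setminus D$ and $i=\tau$ has probability at least $(1-K\omega)/\Phi$. In this event the prefix has at least $\tau$ points outside $D$. By \eqref{phi}, the disjoint event that the prefix is an own $k$-set has probability
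\[
\omega\,\frac{\binom wk}{\binom vk}\cdot\frac u{v-k}=\omega\,\frac u{w-k}\cdot\frac{\binom w\tau}{\binom v\tau}\ge\frac{4K\omega}\Phi .
\]
So $\Phi\pi(B)\ge1+3K\omega$, which is at least $1+\gamma$ if $\omega>0$.

If $\omega=0$, all $\tau$-subsets of $B\setminus D$ are own. Unless $B$ is rigid, some own $\tau$-set meets $D$. The prefix equals this set with probability $u/\big((v-\tau)\binom v\tau\big)\ge\gamma/\Phi$, and this event is disjoint from the first one.
\end{proof}

\begin{lemma}\label{dense}
For every $C>0$ there is $u_1=u_1(t,C)$ such that $|\B|<\Phi$ whenever $u_1\le u\le Cw$.
\end{lemma}
\begin{proof}
All constants below depend only on $t$ and $C$, and $u$ is large. Put $L=\lceil wu^{-2/3}\rceil$, $s=\tau-L$ and $w'=w-s$. Then $L/w=O(u^{-2/3})$, so $s\ge1$. Also $v-s\le\lambda w'$ for $\lambda=\lceil1+2C\rceil$. Put $\theta=1/(4\lambda^2)$.

Call an $s$-set $S\subseteq B$ \emph{isolated in $B$} if every trace on $B$ containing $S$ has at most $\theta w'$ further points. Own $s$-sets are isolated. No set is isolated in $2\lambda$ blocks, since these would cover at least $2\lambda w'-\binom{2\lambda}2\theta w'>\lambda w'$ points outside it.

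Fix $B$, and let $\beta$ be the proportion of its $s$-subsets that are isolated. Let $S$ be one that is not, and let the trace $A$ witness this. Put $W=B\setminus A$ and $c=|W|$. Then $1\le c\le u$ and $c\le(1-\theta)w'$.

Choose a random $s$-subset $S'$ of $B\setminus S$, and put $\xi=|S'\cap W|$. This variable is hypergeometric, with sampling ratio $p=s/w'=1/(r-1)-O(u^{-2/3})$. Its mean is $c/(r-1)-O(c^{1/3})$, and its variance is at least $\theta p(1-p)c$. Hence, for some constant $\beta_0>0$ and all large $u$,
\[
\Pr[\xi\ge c/(r-1)]\ge\beta_0 .
\]
Otherwise this probability would tend to $0$ along a sequence with $u\to\infty$, in which we may assume that $c$ is constant or tends to infinity. In the first case $\Pr[\xi=c]\to(r-1)^{-c}$. In the second the probability tends to $1/2$, because a hypergeometric variable whose variance tends to infinity is asymptotically normal \cite{Hajek}.

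If $c/(r-1)\le y\le c$, then $r-1$ consecutive arcs of length $y$ in a random cyclic order cover $W$. By Lemma \ref{cff}, applied with $A$, one of these arcs is own. So at least a proportion $1/(r-1)$ of the $y$-subsets of $W$ are own. Thus $S'$ is own with probability at least $\beta_0/(r-1)$. Averaging over all $s$-sets $S$ gives $\beta\ge(1-\beta)\beta_0/(r-1)$, and so $\beta\ge\beta_0/r$.

Count the pairs $(B,S)$ with $S$ isolated in $B$. With \eqref{phi} we obtain
\[
|\B|\le\frac{2\lambda r}{\beta_0}\cdot\frac{\binom vs}{\binom ws}\le\frac{2\lambda r}{\beta_0}\Big(1+\frac uw\Big)^{-L}\Phi\le\frac{2\lambda r}{\beta_0}\,e^{-u^{1/3}/(1+C)}\,\Phi .
\]
This is less than $\Phi$ for large $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u_0=u_1(t,4K)$. If $u\le4Kw$, Lemma \ref{dense} gives strict inequality. Otherwise the bound follows from \eqref{lym} and Lemma \ref{weight}. An extended design attains it.

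Conversely, suppose $|\B|=\Phi$. Then all blocks are rigid, and every ordering has a winner. Let $D$ be the core of some block, and let $\G$ be the set of blocks with core $D$. Let $S$ be a $k$-subset of $\X\setminus D$ contained in a block of $\G$, and let $x\notin D\cup S$.

Consider an ordering that begins with $S$ and then $x$. The winner's prefix has at least $\tau$ points, so the winner contains $S\cup\{x\}$. By Lemma \ref{rigid}(c) it belongs to $\G$. Exchanging one point of $S$ at a time, we see that $\G$ covers every $\tau$-subset of $\X\setminus D$. So $\G$ is an extended design. It has $\Phi$ blocks, and hence $\G=\B$.
\end{proof}

\subsection{When $t^2<w\le2t^2$}
In this range no condition on $v$ is needed.

\begin{theorem}\label{pairs}
Let $t^2<w\le2t^2$. If $0\le v-w\le t^4-t^2-1$, then $M_t(w,v)=v-w+1$. If $v-w\ge t^4-t^2-1$, then
\[
M_t(w,v)\le\frac{(v-d)(v-d-1)}{t^2(t^2+1)} .
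\]
\end{theorem}
\begin{proof}
Here $k=1$ and $\Phi-(u+1)=u(u-r^2+r+1)/(r^2+r)$. The $u+1$ blocks through a fixed $(w-1)$-set form a $t$-TS \cite{GM}. So it suffices to prove $|\B|\le\max\{u+1,\Phi\}$.

By \eqref{win}, a block with an own point has $\pi(B)\ge1/(u+1)$. Let $B$ have no own point. We find at most $d$ points meeting every shared pair of $B$. Then \eqref{win} gives $\pi(B)\ge1/\Phi$, and \eqref{lym} finishes the proof.

Take a reduced list of largest excess $\Delta$, with $j$ members and union $U$. If $\Delta=0$, no pair is shared. Otherwise $j\ge1$, and by maximality every trace has at most one point outside $U$. Thus $U$ meets every shared pair.

By Lemma \ref{cff}, more than $r-j$ points of $B$ lie outside $U$. A trace through such a point has at most $\Delta$ points in $U$. So Lemma \ref{lists}(b) applies, with nonnegative terms, and gives $\Delta+j(j-1)\le d$. Hence $|U|=j+\Delta\le d$, unless $j=1$ and $\Delta=d$.

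In the remaining case, Lemma \ref{lists}(b) shows that every trace through a point $y\notin U$ has the form $\{y\}\cup E$ with $E\subseteq U$ and $|E|=d$. Two such traces through different points $y$ have excess at most $d$, so they have the same $E$. Thus $E$ is common to all of them. Since $|U\setminus E|=1$, the set $E$ meets every shared pair.
\end{proof}

\subsection{A better upper bound for large $v$}
\begin{theorem}\label{johnson}
Fix $t\ge2$ and $w>t^2$, and put $c=\frac12(2m)^{-\tau}$. For all sufficiently large $v$, every $t$-TS$(w,v)$ with at least $J_0-cn$ blocks is an extended packing. In particular, $M_t(w,v)\le J_0$.
\end{theorem}

We first show that uncovered $k$-sets push a packing below the Johnson bound.

\begin{lemma}\label{holes}
Suppose $J_k\ge(2m)^k$. A $\tau$-$(n,m,1)$ packing that leaves $z$ of the $k$-sets uncovered has at most $J_0-zJ_k/(2m)^k$ blocks.
\end{lemma}
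\begin{proof}
For an $i$-set $R$, let $\delta(R)$ be $J_i$ minus the number of blocks containing $R$. For $i\le k$, double counting and the definition of $J_i$ give
\[
\delta(R)>\frac1{m-i}\sum_{x\notin R}\delta(R\cup\{x\})-1 .
\]
Since $\delta$ is an integer and is nonnegative on $\tau$-sets, it is always nonnegative.

Let $z(R)$ count the uncovered $k$-sets containing $R$, and put $y(R)=z(R)J_k/(2m)^{k-i}$. We prove $\delta(R)\ge y(R)$ by downward induction on $i\le k$. This is clear if $i=k$ or $z(R)=0$. Otherwise $y(R)\ge1$, and the displayed inequality gives $\delta(R)>2y(R)-1\ge y(R)$. Now take $R=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{johnson}]
Let $v\to\infty$, with $|\B|\ge J_0-cn=\Phi-o(v^\tau)$. By \eqref{lym} and Lemma \ref{weight}, only $o(v^\tau)$ blocks are not rigid. We use the following case of the Loomis--Whitney inequality \cite{LW}: given $N$ sets of size $k$, at most $(k!N)^{\tau/k}/\tau!$ sets of size $\tau$ have all their $k$-subsets among them.

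Let $\G_D$ be the set of rigid blocks with core $D$. Let $\sigma_D\binom vk$ be the number of $k$-subsets of $\X\setminus D$ covered by $\G_D$. By Lemma \ref{rigid}(c), no $k$-set is counted for two cores, so $\sum_D\sigma_D\le1$. The inequality just quoted gives $\tau!\binom m\tau|\G_D|\le\sigma_D^{\tau/k}v^\tau$. Summing over $D$,
\[
1-o(1)\le\sum_D\sigma_D^{1+1/k}\le\max_D\sigma_D^{1/k}.
\]
Fix $D$ attaining the maximum. Let $\Z$ be the family of $k$-subsets of $\X\setminus D$ not covered by $\G_D$. Then $z=|\Z|=o(v^k)$. We now count the blocks $B\notin\G_D$.

If $D\subseteq B$, then by Lemma \ref{rigid}(a) some $k$-set $S\subseteq B\setminus D$ makes $S\cup D$ own. This forces $S\in\Z$, so there are at most $z$ such blocks.

If $D\not\subseteq B$, then by Lemma \ref{rigid}(b) all $k$-subsets of $B\setminus D$ lie in $\Z$. By Lemma \ref{cff}, $B$ has an own $\tau$-subset $T$, and $T$ determines $B$. Either $T\subseteq S\cup D$ for some $S\in\Z$, or all $k$-subsets of $T$ lie in $\Z$. So there are $O(z+z^{1+1/k})$ such blocks.

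Altogether $|\B\setminus\G_D|\le z\cdot o(n)$. Apply Lemma \ref{holes} to $\G_D$, with $J_k\ge n/(2m)$. It gives
\[
|\B|\le J_0-(2c-o(1))zn .
\]
Hence $z=0$ for large $v$, and then $\B=\G_D$.
\end{proof}

\section{Optimal $t$-TS from designs and packings}
\begin{coro}\label{designs}
Suppose a $\tau$-$(n,m,1)$ design exists, where $m=t^2(\tau-1)+1$, $\tau\ge2$ and $n>m$. If $\tau=2$ or $n-m\ge u_0(t)$, then
\[
M_t(m+d,n+d)=\binom n\tau\Big/\binom m\tau\qquad\text{for all }0\le d<t^2 .
\]
\end{coro}
\begin{proof}
Combine Lemma \ref{construction} with Theorem \ref{main} or Theorem \ref{pairs}. For $\tau=2$, Fisher's inequality gives $n-m\ge t^4$.
\end{proof}

Two blocks of such a design share at most $k$ points, so $n-m\ge m-k$. For each $t$, the corollary therefore omits only finitely many design parameters. For fixed $m$ and $\tau$, Keevash \cite{Keevash} proved that the design exists for all large $n$ such that $\binom{m-i}{\tau-i}$ divides $\binom{n-i}{\tau-i}$ for $0\le i<\tau$.

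\begin{coro}\label{packings}
Fix $t\ge2$ and $w>t^2$, and let $v$ be sufficiently large. If $w\le2t^2$, or more generally if $\Pi(n,m,\tau)\ge J_0-cn$, then
\[
M_t(w,v)=\Pi(v-d,w-d,\tau),
\]
and the optimal schemes are exactly the extended packings of maximum size.
\end{coro}
\begin{proof}
Combine Lemma \ref{construction} with Theorem \ref{johnson}. For $\tau=2$ and large $n$, Chee, Colbourn, Ling and Wilson \cite{CCLW} proved that $J_0-\Pi(n,m,2)$ is bounded by a constant depending only on $m$.
\end{proof}

\section{Conclusions}
We have shown that the size of an extended design bounds the size of every $t$-TS, for all block sizes, except when $v-w$ is bounded in terms of $t$. For fixed $w$ and large $v$, the Johnson bound holds as well.

Two natural statements remain unproved for $\tau\ge3$. The first is that $M_t(w,v)\le\max\{v-w+1,\Phi\}$ for all $v$. Our constant $u_0(t)$ is not explicit, and the proof makes it far larger than the value $t^4-t^2-1$ that is sharp for $\tau=2$. The second is that $M_t(w,v)=\Pi(v-d,w-d,\tau)$ for all large $v$. We have proved this only when the packing number is within $cn$ of the Johnson bound.

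\appendix
\textbf{The distribution of the tuples in Lemma \ref{key}.}
We compare Steps 1--4 with the following reference experiment. Choose $\mathbf S$ in $B$ without conditioning, and $\mathbf P$ in $B\setminus\mathbf S$. Choose $\mathbf T$ in $B$ independently, and then $\mathbf Q$ in $B\setminus(\mathbf S\cup\mathbf P\cup\mathbf T)$. Put $y=|(\mathbf S\cup\mathbf P)\cap\mathbf T|$. This experiment is invariant under permutations of $B$. So each of $(\mathbf S,\mathbf P,\mathbf Q)$ and $(\mathbf T,\mathbf Q)$ is uniform and independent of $y$.

Step 1 multiplies the probability of an outcome by at most $1/p_\Delta$. Each later step is the reference step conditioned on avoiding $z\le\Delta$ given points. Suppose the reference step selects $q$ out of $N\le w$ points, where $N-q\ge\Delta+x$ and $x\ge0$. Then the conditioning multiplies probabilities by at most
\[
\binom Nz\Big/\binom{N-q}z\le\binom w\Delta\Big/\binom{\Delta+x}\Delta .
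\]
By \eqref{room}, we may take $x=\tau$ in Steps 2 and 3, where this factor is at most $r^r$. In Step 4 we may take $x=y$. It remains to bound the expectation of this last factor in the reference experiment.

The variable $y$ is the size of the intersection of independent random subsets of $B$ of sizes $a=tk\ge\tau$ and $b=(2h+1)\tau\ge\tau$. Use the identity $\binom ai/\binom{\Delta+i}\Delta=\binom{a+\Delta}{i+\Delta}/\binom{a+\Delta}\Delta$ and Vandermonde's identity. They give
\[
\mathbb E\,\frac{\binom w\Delta}{\binom{\Delta+y}\Delta}
=\frac{\binom w\Delta}{\binom wb\binom{a+\Delta}\Delta}\sum_{i\ge0}\binom{a+\Delta}{i+\Delta}\binom{w-a}{b-i}
\le\frac{\binom w\Delta\binom{w+\Delta}{b+\Delta}}{\binom wb\binom{a+\Delta}\Delta}
=\frac{\binom w\Delta\binom{w+\Delta}\Delta}{\binom{a+\Delta}\Delta\binom{b+\Delta}\Delta}\le r^{2r}.
\]
Multiplying the four factors gives the bound $r^{4r}/p_\Delta$. \qed

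\end{document}
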